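\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\Rev}{\mathsf{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A criterion for hypocoercivity]{A necessary and sufficient condition for hypocoercivity, with optimal rate and constant}
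\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize exponential decay in $L^2$ for linear kinetic equations which conserve mass and are symmetric under velocity reversal. Let $\lambda_m$ be the spectral gap of the collision operator and let $\lambda<\lambda_m/2$. The semigroup decays at rate $\lambda$ if and only if an explicit, time-independent quadratic form is nonnegative on functions which are even in the velocity. Its norm is then at most $\frac{\lambda_m}{\lambda_m-2\lambda}\,e^{-\lambda t}$, and this constant is optimal. The criterion replaces the macroscopic coercivity and regularity assumptions of Dolbeault, Mouhot and Schmeiser. For the kinetic Fokker-Planck equation it gives the rate $(2-\sqrt2)\sqrt{\lambda_M}$, at a suitable friction, for convex potentials with Poincar\'e constant $\lambda_M$, and it gives decay in dimension one with no bound on any derivative of the potential. For the linearized fast diffusion BGK model it gives the exact range of confinement exponents.
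\end{abstract}

\maketitle

\section{Criterion, main result and consequences}

\subsection{Kinetic equations and the optimal rate of decay}

We study the equation
\begin{equation}\label{eq:base}
\partial_tf+\T f=\L f\,,\qquad \T=v\cdot\nabla_x-\nabla_xV\cdot\nabla_v\,,\qquad (x,v)\in\R^d\times\R^d .
\end{equation}
The \emph{collision operator} $\L$ acts on $v$ and conserves mass. Its null space consists of the \emph{local equilibria} $\phi(x)\,F(x,v)$, where the \emph{Gibbs state} $F$ has mass one and is a function of the energy $E=\frac12|v|^2+V(x)$. Let $\cH$ be the space of functions of zero mass in $L^2(dx\,dv/F)$, and let $\Pi$ be the orthogonal projection onto the local equilibria. The equation is \emph{hypocoercive} \cite{Villani} if, for some $C,\lambda>0$,
\begin{equation}\label{eq:hypo}
\|e^{t(\L-\T)}\|_{\cH\to\cH}\le C\,e^{-\lambda t}\qquad\text{for all }t\ge0\,.
\end{equation}

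Building on \cite{Herau}, Dolbeault, Mouhot and Schmeiser \cite[Theorem 2]{DMS} proved \eqref{eq:hypo} in an abstract Hilbert space, for $\L$ symmetric and $\T$ skew symmetric, under four assumptions. With $\A=(1+(\T\Pi)^*\T\Pi)^{-1}(\T\Pi)^*$, these are
\begin{align*}
&\textbf{(H1)}\quad -\scalar{\L f}f\ge\lambda_m\|(1-\Pi)f\|^2, &&\textbf{(H2)}\quad \|\T\Pi f\|^2\ge\lambda_M\|\Pi f\|^2,\\
&\textbf{(H3)}\quad \Pi\T\Pi=0\,, &&\textbf{(H4)}\quad \|\A\T(1-\Pi)f\|+\|\A\L f\|\le C_M\|(1-\Pi)f\|\,.
\end{align*}
These conditions are only sufficient, and the resulting rate is not optimal even for $2\times2$ systems \cite[Section 1.4]{DMS}. Assumption {\bf (H4)} is a weighted $H^2$ estimate, and it is the source of the usual restrictions on $\nabla^2V$.

Later work has relaxed these restrictions and improved the rates. The condition $|\nabla^2V|\le\eps|\nabla V|^2+C_\eps$ is used in \cite{CHSG,CGP}. Space-time Poincar\'e inequalities \cite{AAMN,CLW,DHHM}, lifts \cite{EL24} and a shifted version of $\A$ \cite{FLL} give further sufficient conditions, some of which yield the right order of magnitude of the rate for convex potentials. For general Markov semigroups, Eberle and L\"orler \cite{EL26} determine the relaxation time up to universal factors by the singular value gap of the two-point motion, an operator in twice as many variables.

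Our purpose is to determine the best $\lambda$ in \eqref{eq:hypo} exactly, together with the best universal $C$. We keep {\bf (H1)} and discard {\bf (H2)} and {\bf (H4)}. In place of {\bf (H3)} we use the symmetry $v\mapsto-v$, which is the reason why {\bf (H3)} holds for kinetic equations. The main result is Theorem~\ref{thm:main}.

\subsection{Formal elimination of the odd part}

Split $f=f_++f_-$ into its even and odd parts in $v$. The operator $\L$ preserves parity and $\T$ exchanges it. Hence $e^{-\lambda t}f$ solves \eqref{eq:base} when
\[
(-\L-\lambda)f_++\T f_-=0\,,\qquad(-\L-\lambda)f_-+\T f_+=0\,.
\]
Odd functions are orthogonal to local equilibria, so for $\lambda<\lambda_m$ the second equation determines $f_-$. Substituting in the first one and testing with $f_+$ leads to
\[
-\scalar{\L f_+}{f_+}+\scalar{(-\L-\lambda)^{-1}\T f_+}{\T f_+}-\lambda\|f_+\|^2=0\,.
\]
For $\lambda=0$ and $f_+$ a local equilibrium, the left hand side is the Dirichlet form of the diffusion limit, whose coercivity motivates {\bf (H2)}. We shall prove that the sign of the same expression on \emph{all even functions} governs the norm of the semigroup.

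\subsection{The criterion in an abstract setting}\label{sec:abstract}

Let $\cH$ be a real Hilbert space, $\L$ a self-adjoint operator, $\Pi$ the orthogonal projection onto its null space, and $\T$ a closed skew symmetric operator. We are given a subspace $\cC\subset\cD(\L)\cap\cD(\T)$ such that the closure $-\K$ of $(\L-\T)|_{\cC}$ generates a strongly continuous semigroup. Besides {\bf (H1)}, we make one assumption.

\par\medskip\noindent{\bf Assumption (R)} (reversal symmetry): \emph{There is a bounded operator $\Rev=\Rev^*=\Rev^{-1}$ such that $\Rev\,\cC=\cC$, $\Rev\L=\L\Rev$, $\Rev\T=-\T\Rev$ and $\Rev\Pi=\Pi$.}
\par\medskip

Put $f_\pm=\frac12(f\pm\Rev f)$, and denote by $\cH_\pm$ and $\cC_\pm$ the even and odd parts of $\cH$ and $\cC$. Since $\Pi$ vanishes on $\cH_-$, we have $-\L\ge\lambda_m$ there. For $0\le\lambda<\lambda_m$ let $\J_\lambda$ be the inverse of $-\L-\lambda$ on $\cH_-$, and define
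\[
\Q_\lambda[f]:=-\scalar{\L f}f+\scalar{\J_\lambda\T f}{\T f}-\lambda\|f\|^2\,,\qquad f\in\cC_+\,.
\]
We write $\Q_\lambda(\cdot,\cdot)$ for the associated bilinear form, and $\Q_\lambda\ge c$ if $\Q_\lambda[f]\ge c\,\|f\|^2$ for all $f\in\cC_+$.

If $0\le\mu\le\lambda<\lambda_m$, the spectral theorem gives $\frac{\lambda_m-\lambda}{\lambda_m-\mu}\J_\lambda\le\J_\mu\le\J_\lambda$. Therefore
\begin{align}
\Q_\lambda[f]&\ge\Q_\mu[f]-(\lambda-\mu)\|f\|^2\,,\label{eq:up}\\
\Q_\mu[f]&\ge\frac{\lambda_m-\lambda}{\lambda_m-\mu}\,\Q_\lambda[f]+\frac{(\lambda-\mu)(\lambda_m-\lambda-\mu)}{\lambda_m-\mu}\,\|f\|^2\,.\label{eq:down}
\end{align}
By {\bf (H1)} and closure,
\begin{equation}\label{eq:diss}
\scalar{\K f}f\ge\lambda_m\|f_-\|^2=\frac{\lambda_m}2\big(\|f\|^2-\scalar{\Rev f}f\big)\qquad\text{for all }f\in\cD(\K)\,,
\end{equation}
so $e^{-t\K}$ is a contraction. A computation on $\cC$ shows that $\Rev\K\Rev\subset\K^*$. As $1+\Rev\K\Rev$ is onto and $1+\K^*$ is one-to-one, the two operators coincide. Thus
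\begin{equation}\label{eq:adj}
\Rev\K\ \text{is self-adjoint}\quad\text{and}\quad(e^{-t\K})^*=\Rev\,e^{-t\K}\,\Rev\,.
\end{equation}

\begin{lemma}\label{lem:schur}
Assume {\bf (H1)} and {\bf (R)}. Let $0\le\mu<\lambda_m$ and $\Q_\mu\ge0$. Then $\K-\mu$ has a bounded inverse if and only if $\Q_\mu\ge c$ for some $c>0$. In that case one can take $c=\|(\K-\mu)^{-1}\|^{-1}$, the operator $\B_\mu:=\Rev(\K-\mu)^{-1}$ is symmetric, and
\begin{equation}\label{eq:B}
\scalar{\B_\mu g}g\ge-\frac{\|g\|^2}{\lambda_m-\mu}\qquad\text{for all }g\in\cH\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\cC$ and $g=(\K-\mu)h$. Then $g_+=(-\L-\mu)h_++\T h_-$ and $\J_\mu\T h_+=\J_\mu g_--h_-$. For $f\in\cC_+$ it follows that
\begin{align}
\Q_\mu(h_+,f)&=\scalar{g_+}f+\scalar{\J_\mu g_-}{\T f}\,,\label{eq:S1}\\
\Q_\mu[h_+]&=\scalar{\Rev h}g+\scalar{\J_\mu g_-}{g_-}\,.\label{eq:S2}
\end{align}
Suppose that $\Q_\mu\ge c>0$. By \eqref{eq:S2} and \eqref{eq:diss},
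\[
c\,\|h_+\|^2\le\|g\|\,\|h\|+\frac{\|g\|^2}{\lambda_m-\mu}\,,\qquad(\lambda_m-\mu)\|h_-\|^2\le\|g\|\,\|h\|+\mu\|h_+\|^2\,.
\]
Hence $\|h\|\le C\|g\|$, first on $\cC$ and then on $\cD(\K)$. The self-adjoint operator $\Rev(\K-\mu)$ therefore has a bounded inverse, and $\B_\mu=\Rev\,[\Rev(\K-\mu)]^{-1}\Rev$ is symmetric. Inequality \eqref{eq:B} follows from \eqref{eq:S2}, because $(\K-\mu)\,\cC$ is dense.

Conversely, suppose that $\K-\mu$ has a bounded inverse. Given $f\in\cC_+$, choose $h^n\in\cC$ with $g^n=(\K-\mu)h^n\to f$. Then $g^n_-\to0$, and \eqref{eq:S1}--\eqref{eq:S2} give
\[
\Q_\mu(h^n_+,f)\to\|f\|^2\,,\qquad\Q_\mu[h^n_+]\to\scalar{(\K-\mu)^{-1}f}f\,.
\]
The Cauchy-Schwarz inequality for $\Q_\mu$ yields $\|f\|^4\le\Q_\mu[f]\,\|(\K-\mu)^{-1}\|\,\|f\|^2$.
\end{proof}

The next lemma says that the constant in a decay estimate improves by itself, for each solution separately.

\begin{lemma}\label{lem:doubling}
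Assume {\bf (H1)} and {\bf (R)}. Let $0\le\mu<\lambda_m/2$, $f_I\in\cH$ and $f(t)=e^{-t\K}f_I$. If $\scalar{\Rev f(t)}{f_I}=O(e^{-\mu t})$ as $t\to\infty$, then
\[
\|f(t)\|\le\frac{\lambda_m}{\lambda_m-2\mu}\,e^{-\mu t}\,\|f_I\|\qquad\text{for all }t\ge0\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $\scalar{\Rev f(t)}{f(t)}=\scalar{\Rev f(2t)}{f_I}$. For $f_I\in\cD(\K)$, \eqref{eq:diss} then reads
\[
\frac d{dt}\|f(t)\|^2+\lambda_m\|f(t)\|^2\le\lambda_m\scalar{\Rev f(2t)}{f_I}\,.
\]
After integration, and by density for every $f_I\in\cH$,
\begin{equation}\label{eq:doubling}
\|f(t)\|^2\le e^{-\lambda_mt}\|f_I\|^2+\lambda_m\int_0^te^{-\lambda_m(t-s)}\scalar{\Rev f(2s)}{f_I}\,ds\,.
\end{equation}
Normalize $\|f_I\|=1$, and let $N=\sup_{t}e^{\mu t}|\scalar{\Rev f(t)}{f_I}|<\infty$ and $M=\sup_te^{\mu t}\|f(t)\|$. With $\vartheta=e^{-(\lambda_m-2\mu)t}\in(0,1]$, \eqref{eq:doubling} gives
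\[
e^{2\mu t}\|f(t)\|^2\le\vartheta+(1-\vartheta)\,\frac{\lambda_m\,N}{\lambda_m-2\mu}\,.
\]
So $M$ is finite. Since $N\le M$ and $1\le M$, we obtain $M^2\le\frac{\lambda_m}{\lambda_m-2\mu}\,M$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume {\bf (H1)} and {\bf (R)}, and let $0<\lambda<\lambda_m/2$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Q_\lambda[f]\ge0$ for all $f\in\cC_+$.
\item[(b)] $\K-\mu$ has a bounded inverse for every real $\mu\in[0,\lambda)$.
\item[(c)] For every $f$ in some dense subset of $\cH$ and every $\mu<\lambda$, one has $\scalar{\Rev\,e^{-t\K}f}f=O(e^{-\mu t})$ as $t\to\infty$.
\item[(d)] For all $t\ge0$,
\[
\|e^{-t\K}\|\le\frac{\lambda_m}{\lambda_m-2\lambda}\,e^{-\lambda t}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). Let $0\le\mu<\lambda$. By \eqref{eq:down}, $\Q_\mu\ge c>0$, so Lemma~\ref{lem:schur} allows us to define the \emph{modified entropy}
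\[
\H[f]:=\frac12\|f\|^2+\frac{\lambda_m}4\scalar{\B_\mu f}f\,.
\]
By \eqref{eq:B}, $\frac{\lambda_m-2\mu}{4(\lambda_m-\mu)}\|f\|^2\le\H[f]\le C\|f\|^2$. Consider a solution with initial datum in $\cD(\K)$. The symmetry of $\B_\mu$, the identity $\B_\mu(\K-\mu)=\Rev$ and \eqref{eq:diss} give
\[
\frac d{dt}\H[f]+2\mu\,\H[f]=-\scalar{\K f}f+\mu\|f\|^2-\frac{\lambda_m}2\scalar{\Rev f}f\le-\Big(\frac{\lambda_m}2-\mu\Big)\|f\|^2\le0\,.
\]
Hence $\|f(t)\|=O(e^{-\mu t})$.

(c)$\Rightarrow$(d). Apply Lemma~\ref{lem:doubling} on the dense subset and let $\mu\uparrow\lambda$.

(d)$\Rightarrow$(b). The inverse is $\int_0^\infty e^{\mu t}e^{-t\K}\,dt$.

(b)$\Rightarrow$(a). We have $\Q_0\ge0$, and $\mu\mapsto\Q_\mu[f]$ is continuous for each $f$. So there is a largest $\mu_0\in[0,\lambda]$ with $\Q_{\mu_0}\ge0$. If $\mu_0<\lambda$, Lemma~\ref{lem:schur} gives $\Q_{\mu_0}\ge c>0$. Then \eqref{eq:up} contradicts the maximality of $\mu_0$.
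\end{proof}

To draw the consequences, define
\[
\lambda_*:=\sup\{\lambda\in[0,\lambda_m/2):\Q_\lambda\ge0\}\,,\quad\Lambda:=\inf_{f\in\cC_+\setminus\{0\}}\frac{\Q_0[f]}{\|f\|^2}\,,\quad s:=\inf_{f\in\cC\setminus\{0\}}\frac{\|\K f\|}{\|f\|}\,.
\]

\begin{corollary}\label{cor:rate}
Assume {\bf (H1)} and {\bf (R)}.
\begin{enumerate}
\item[(i)] If $\lambda_*<\lambda_m/2$, then for all $t\ge0$
\[
e^{-\lambda_*t}\le\|e^{-t\K}\|\le\frac{\lambda_m}{\lambda_m-2\lambda_*}\,e^{-\lambda_*t}\,.
\]
If $\lambda_*=\lambda_m/2$, then $\|e^{-t\K}\|\le\frac e2\,\lambda_mt\,e^{-\lambda_mt/2}$ for $t\ge2/\lambda_m$.
\item[(ii)] We have $\min\{\Lambda,\lambda_m/2\}\le\lambda_*$ and $\lambda_*(1-\lambda_*/\lambda_m)\le\Lambda$. In particular, \eqref{eq:hypo} holds for some $C,\lambda>0$ if and only if $\Lambda>0$.
\item[(iii)] We have $\Lambda\ge s$, and $\|e^{-t\K}\|\le2\exp(-t\min\{s,\lambda_m/4\})$ for all $t\ge0$.
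\end{enumerate}
\end{corollary}

\begin{proof}
(i) By continuity $\Q_{\lambda_*}\ge0$, and \eqref{eq:down} gives $\Q_\lambda\ge0$ for $0\le\lambda\le\lambda_*$. The upper bounds follow from (d), with $\lambda=\lambda_*$ in the first case and $\lambda=\lambda_m/2-1/t$ in the second. If the lower bound failed at some time, the semigroup property would give (c), hence (a), for some $\lambda\in(\lambda_*,\lambda_m/2)$.

(ii) Use \eqref{eq:up} and \eqref{eq:down} with $\mu=0$.

(iii) If $s>0$, then $\K$ is invertible by \eqref{eq:adj} and $\|\K^{-1}\|=1/s$. Lemma~\ref{lem:schur} gives $\Lambda\ge s$. By \eqref{eq:up}, (a) holds with $\lambda=\min\{s,\lambda_m/4\}$.
\end{proof}

Under {\bf (R)}, the theorem of \cite{DMS} is a special case. As in that paper, the operators in {\bf (H4)} are understood through their bounded extensions.

\begin{corollary}\label{cor:DMS}
Assume {\bf (H1)}, {\bf (H2)}, {\bf (H4)}, {\bf (R)} and $\Pi\,\cC\subset\cD(\T)$. Then
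\[
\Lambda\ge\frac{\lambda_m\,\theta^2}{\theta^2+C_M^2}\,,\qquad\text{where}\quad\theta=\frac{\lambda_M}{1+\lambda_M}\,.
\]
\end{corollary}

\begin{proof}
The range of $\T\Pi$ is odd, so $\A$ vanishes on $\cH_+$. Thus $\A\L$ vanishes on $\cH_+$ and $\A\T(1-\Pi)$ vanishes on $\cH_-$. For $f\in\cC_+$ put $w=\J_0\T f$, so that $\A\T\Pi f=-\A\L w-\A\T(1-\Pi)f$. We use {\bf (H2)} with the spectral theorem, and then {\bf (H4)} for the vector $f+w$:
\[
\theta\,\|\Pi f\|\le\|\A\T\Pi f\|\le C_M\big(\|(1-\Pi)f\|^2+\|w\|^2\big)^{1/2}\le C_M\big(\Q_0[f]/\lambda_m\big)^{1/2}.
\]
It remains to add $\|(1-\Pi)f\|^2\le\Q_0[f]/\lambda_m$.
\end{proof}

The proof in \cite{DMS} gives a rate smaller than
\[
\min\Big\{\lambda_m-\eps(1+C_M)\big(1+\tfrac1{2\delta}\big),\ \eps\big(\theta-(1+C_M)\tfrac\delta2\big)\Big\}\,,
\]
where $\eps,\delta>0$ are free. This quantity is at most $\lambda_m\min\{1/2,\ \theta^2/(1+C_M)^2\}$. Our rate is therefore larger for all values of the parameters.

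Let us compare the method with earlier work. The form $\Q_\lambda$ is a Schur complement. Bernard, Fathi, Levitt and Stoltz \cite{BFLS} combined Schur complements with velocity reversal to bound $\K^{-1}$, under assumptions close to {\bf (H2)} and {\bf (H4)}. Forms of the type of $\Q_0$ also appear in variational formulas for resolvents \cite{KLO} and in the kinetic Poincar\'e inequalities of \cite{AAMN}. Reversal symmetry was used in \cite{HHS} to show that small eigenvalues are real. The equivalence of (a) and (b) is akin to the variational principles for block operator matrices in \cite{LS}. For damped second order systems, Veseli\'c \cite{Veselic} derived decay estimates from the positivity of a quadratic pencil. The implication (c)$\Rightarrow$(d) is a counterpart of a classical fact about reversible semigroups, see for instance \cite{HSV}. The idea of a modified entropy comes from \cite{Herau,DMS}. To our knowledge, the entropy $\H$ above, inequality \eqref{eq:doubling}, and the passage from any of (a), (b), (c) to (d) are new.

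The number $s$ is the singular value gap studied in \cite{EL26}. In general it controls only time averages of the semigroup, and it gives the lower bound $t_{\rm rel}\ge(1-e^{-1})/s$ for $t_{\rm rel}=\inf\{t:\|e^{-t\K}\|\le e^{-1}\}$. Corollary~\ref{cor:rate} gives $t_{\rm rel}\le(1+\log2)\max\{1/s,4/\lambda_m\}$. In our class, the two-point motion is thus not needed.

Our result has two limitations. Assumption {\bf (R)} is stronger than {\bf (H3)} at the abstract level, and it excludes odd collision invariants such as momentum. Also, rates above $\lambda_m/2$ are not detected. We now show that neither {\bf (R)} nor this threshold can be removed from Theorem~\ref{thm:main}.

\subsection{Optimality on two toy problems}\label{sec:toy}

On $\R^2$ take
\[
\L=\begin{pmatrix}0&0\\0&-\gamma\end{pmatrix},\qquad\T=\begin{pmatrix}0&-k\\k&0\end{pmatrix},\qquad\Rev=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
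\]
This is the restriction to the span of $xF$ and $vF$ of either equation of Section~\ref{sec:maxwell}, with $d=1$ and $V=k^2x^2/2$. Here $\lambda_m=\gamma$, and $\Q_\lambda$ is the number $k^2/(\gamma-\lambda)-\lambda$.

Let $k^2=\lambda(\gamma-\lambda)$ with $0<\lambda<\gamma/2$. The eigenvalues of $\K$ are $\lambda$ and $\gamma-\lambda$, and $u=(k,-\lambda)$ is an eigenvector for $\lambda$. As $t\to\infty$, $e^{\lambda t}e^{-t\K}$ converges to the projection $f\mapsto u\,\scalar{\Rev u}f/\scalar{\Rev u}u$, whose norm is
\[
\frac{k^2+\lambda^2}{k^2-\lambda^2}=\frac\gamma{\gamma-2\lambda}\,.
\]
So \emph{the constant in {\rm(d)} is optimal for every $\lambda$}. For $k=\gamma/2$, $\K$ is a Jordan block, and the factor $t$ in Corollary~\ref{cor:rate} is needed. For $k>\gamma/2$ we have $\Q_\lambda>0$ for all $\lambda<\gamma$, while both eigenvalues have real part $\gamma/2$. The threshold is therefore optimal as well.

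The second problem is set on $\bigoplus_{n\ge1}\mathbb C^2$, viewed as a real space, with
\[
\L_n=\begin{pmatrix}0&0\\0&-1\end{pmatrix},\qquad\T_n=i\begin{pmatrix}0&n\\n&n^2\end{pmatrix}.
\]
Assumptions {\bf (H1)--(H3)} hold. For $0\le\mu\le1/2$ we have $|\det(\K_n-\mu)|\ge n^2-1/4$, and the entries of $\K_n$ are $O(n^2)$. So (b) holds. However, the smaller root of $z^2-(1+in^2)z+n^2$ tends to $-i$, and there is no exponential decay. Hence {\bf (R)} cannot be weakened to {\bf (H3)}, even in the presence of {\bf (H2)}.

\subsection{Back to kinetic equations}\label{sec:kinetic}

From now on $V\in C^2(\R^d)$ is bounded below, and we use the unknown $h=f/F$. With $d\nu=F\,dx\,dv$, the space $\cH$ becomes the subspace of functions of zero mean in $L^2(\nu)$. The expression of $\T$ is unchanged, and
\[
\Pi h=\frac1{\rho_F}\int_{\R^d}h\,F\,dv\,,\qquad\rho_F=\int_{\R^d}F\,dv\,.
\]
We take $\Rev h(x,v)=h(x,-v)$ and $\cC=\{h-\int h\,d\nu:h\in C_c^\infty(\R^{2d})\}$. Then {\bf (R)} holds as soon as $\L$ commutes with $v\mapsto-v$.

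The Hamiltonian flow is complete and preserves $\nu$ and $C^1_c$. Hence $\T$ is essentially skew-adjoint on $\cC$, and the generation assumption holds whenever $\L$ is bounded. For the Fokker-Planck operator, the closure of $\L-\T$ on $C_c^\infty$ generates a contraction semigroup on $L^2(\nu)$ by \cite[Theorem 3.5]{GS}. This semigroup preserves constants and the mean, so the assumption holds again.

By Corollary~\ref{cor:rate}, \eqref{eq:base} is hypocoercive if and only if, for some $\Lambda>0$,
\begin{equation}\label{eq:static}
\Lambda\Var_\nu(h)\le\Q_0[h]\qquad\text{for all }h\in C_c^\infty(\R^{2d})\text{ even in }v\,.
\end{equation}
Suppose that $m_F=\frac1d\int|v|^2F\,dv$ is locally bounded. In \eqref{eq:static} take $h=\phi(x)\,\zeta(v/r)$, where $\zeta$ is an even cutoff equal to $1$ near $0$, and let $r\to\infty$. For the operators considered below, this gives the necessary condition
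\begin{equation}\label{eq:necessary}
\lambda_m\,\Lambda\,\Var_\nu(\phi)\le\int_{\R^d}|\nabla\phi|^2\,m_F\,dx\qquad\text{for all }\phi\in C^\infty_c(\R^d)\,.
\end{equation}
We shall also use the elementary bound $\Var_\nu(h)\ge\nu(h=0)\,\|h\|^2$.

Statement (c) makes estimates in weaker norms usable. Indeed, if $h_I\in\cC$ and $f=hF$, then $\scalar{\Rev h(t)}{h_I}$ is the integral of $f(t)$ against the bounded Lipschitz function $\Rev h_I$. Convergence of these solutions at a rate $\lambda<\lambda_m/2$ in $L^1$, as provided by Harris' theorem \cite{CCEY}, or in the Wasserstein distance $W_1$, therefore implies (d). The rate is preserved, and the original constant plays no role.

Bounded scattering operators without detailed balance are covered by a standard comparison argument; see \cite{RG} for quantitative results of this kind. Let $\L'$ be bounded, with $\L'\Pi=0$ and $-\scalar{\L'h}h\ge c\|(1-\Pi)h\|^2$ for some $c>0$. Then $\L'-\T$ is hypocoercive if and only if \eqref{eq:static} holds for $\L=\Pi-1$. To see this, note that any solution of either equation has $(1-\Pi)h\in L^2(\R^+;\cH)$, and that $\L'-\L=(\L'-\L)(1-\Pi)$. If the other semigroup decays exponentially, Duhamel's formula gives $h\in L^2(\R^+;\cH)$. By Datko's theorem \cite[Chapter 4]{Pazy}, square integrability of all orbits implies exponential decay.

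\section{Two tools for the stationary inequality}

Since \eqref{eq:static} involves neither time nor a nonlocal operator in $x$, it can be proved on pieces of phase space which are then chained together. The chaining relies on the discrete Hardy inequality.

\begin{lemma}\label{lem:hardy}
For $0<p<1$ and any real sequence $(a_n)_{n\ge0}$,
\[
\sum_{n\ge0}p^n|a_n-a_0|^2\le\frac p{(1-\sqrt p)^2}\sum_{n\ge0}p^n|a_{n+1}-a_n|^2\,.
\]
\end{lemma}

\begin{proof}
Apply Young's convolution inequality to
\[
p^{n/2}|a_n-a_0|\le\sum_{i<n}p^{(n-i)/2}\,p^{i/2}|a_{i+1}-a_i|\,.\qedhere
\]
\end{proof}

The local estimate uses Ne\v cas' inequality \cite{Necas}: on a bounded connected Lipschitz domain $\Omega$, $\|u-\bar u\|_{L^2(\Omega)}\le C_\Omega\|\nabla u\|_{H^{-1}(\Omega)}$, where $\bar u$ is the average of $u$. The use of this inequality, or of its dual form, in kinetic problems follows \cite{AAMN,DHHM}.

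\begin{lemma}\label{lem:local}
Let $\Omega\subset\R^d$ be as above, $B$ the unit ball of $\R^d$, $U\in C^1(\overline\Omega)$ and $\T_U=w\cdot\nabla_y-\nabla_yU\cdot\nabla_w$. For all $h\in C^1(\overline\Omega\times\overline B)$ and $u\in L^2(\Omega)$,
\[
\int_\Omega|u-\bar u|^2\,dy\le C\iint_{\Omega\times B}\big(|h-u|^2+|\T_Uh|^2\big)\,dy\,dw\,,
\]
where $C$ depends only on $\Omega$ and on an upper bound for $\|\nabla U\|_\infty$.
\end{lemma}

\begin{proof}
Fix a radial $\zeta\in C_c^\infty(B)$ with $\int w_iw_j\,\zeta\,dw=\delta_{ij}$. For $Z\in C_c^\infty(\Omega;\R^d)$ put $g=\zeta(w)\,w\cdot Z(y)$. Then $\int\T_Ug\,dw=\nabla\cdot Z$, and $\|g\|_{L^2}+\|\T_Ug\|_{L^2}\le C\|Z\|_{H^1}$. An integration by parts gives
\[
\int_\Omega u\,\nabla\cdot Z\,dy=-\iint g\,\T_Uh\,dy\,dw-\iint(h-u)\,\T_Ug\,dy\,dw\,.
\]
This bounds $\|\nabla u\|_{H^{-1}(\Omega)}$, and Ne\v cas' inequality concludes the proof.
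\end{proof}

\section{Maxwellian Gibbs states}\label{sec:maxwell}

In this section $e^{-V}\in L^1(\R^d)$ and $F=\rho_F(x)\,\M(v)$, where $\rho_F$ is proportional to $e^{-V}$ and $\M$ is the standard Gaussian. For a friction $\gamma>0$ we consider
\[
\L=\gamma\,(\Delta_v-v\cdot\nabla_v)\quad\text{(Fokker-Planck)}\,,\qquad\L=\gamma\,(\Pi-1)\quad\text{(BGK)}\,.
\]
In both cases $\lambda_m=\gamma$, and {\bf (H2)} is the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\lambda_M\Var_\nu(\phi)\le\int_{\R^d}|\nabla\phi|^2\,\rho_F\,dx\,.
\end{equation}
Both operators are diagonal on Hermite polynomials in $v$. The eigenvalue of $-\L$ in degree one is $\gamma$. We denote by $\gamma_2$ the eigenvalue in degree two: $\gamma_2=2\gamma$ for Fokker-Planck and $\gamma_2=\gamma$ for BGK.

\subsection{Semiconvex potentials}

\begin{theorem}\label{thm:convex}
Assume \eqref{eq:poincare} and $\nabla^2V\ge-\kappa$ for some $\kappa\ge0$. If $0<\lambda<\gamma/2$ and
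\begin{equation}\label{eq:cubic}
\lambda\,(\gamma-\lambda)+\frac{2\lambda\,(\lambda_M+\kappa)}{\gamma_2-\lambda}\le\lambda_M\,,
\end{equation}
then $\|e^{-t\K}\|\le\frac\gamma{\gamma-2\lambda}\,e^{-\lambda t}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $h\in\cC_+$ and $u=\Pi h$. Let $h_2$ be the component of $h$ of Hermite degree two, and $v\cdot j(x)$ the component of $\T h$ of degree one. The other components contribute nonnegative terms, so
\begin{equation}\label{eq:hermite}
\Q_\lambda[h]\ge X-\lambda\|u\|^2\,,\qquad X:=\frac{\|j\|^2}{\gamma-\lambda}+(\gamma_2-\lambda)\|h_2\|^2\,.
\end{equation}
Let $\Delta_V=\Delta-\nabla V\cdot\nabla$ and $\phi\in C_c^\infty(\R^d)$. Since $\T(v\cdot\nabla\phi)=\Delta_V\phi+(v\otimes v-\mathrm{Id}):\nabla^2\phi$,
\[
-\scalar u{\Delta_V\phi}=\scalar j{\nabla\phi}+\scalar{h_2}{(v\otimes v-\mathrm{Id}):\nabla^2\phi}\,.
\]
By \eqref{eq:poincare}, $\lambda_M\|\nabla\phi\|^2\le\|\Delta_V\phi\|^2$. As in \cite{CLW,FLL}, Gaussian moments and Bochner's identity give
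\[
\|(v\otimes v-\mathrm{Id}):\nabla^2\phi\|^2=2\|\nabla^2\phi\|^2\le2\|\Delta_V\phi\|^2+2\kappa\|\nabla\phi\|^2\le2\Big(1+\frac\kappa{\lambda_M}\Big)\|\Delta_V\phi\|^2\,.
\]
The operator $\Delta_V$ is essentially self-adjoint on $C_c^\infty$ in $L^2(\rho_F\,dx)$ \cite{BKR}. By \eqref{eq:poincare}, $\Delta_VC_c^\infty$ is thus dense among functions of zero mean. Consequently
\[
\lambda_M\|u\|^2\le\Big(\|j\|+\sqrt{2(\lambda_M+\kappa)}\,\|h_2\|\Big)^2\le\Big(\gamma-\lambda+\frac{2(\lambda_M+\kappa)}{\gamma_2-\lambda}\Big)X\,.
\]
With \eqref{eq:cubic} and \eqref{eq:hermite} this gives $\Q_\lambda\ge0$, and Theorem~\ref{thm:main} applies.
\end{proof}

For convex $V$ the following choices give equality in \eqref{eq:cubic}.
\[
\begin{array}{l|c|c|c}
&\gamma/\sqrt{\lambda_M}&\lambda/\sqrt{\lambda_M}&\text{constant}\\ \hline
\text{Fokker-Planck}&2-1/\sqrt2&2-\sqrt2\approx0.586&5+4\sqrt2\\
\text{Fokker-Planck}&4\sqrt{5/21}&\sqrt{5/21}\approx0.488&2\\
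\text{BGK}&5/\sqrt8&1/\sqrt8\approx0.354&5/3
\end{array}
\]
The order $\sqrt{\lambda_M}$ for the Fokker-Planck operator is due to \cite{CLW}. The explicit rate obtained by Fan, Li and Lu \cite[Corollary 2]{FLL} is $\sqrt{\lambda_M}/(4+2\sqrt2+2\sqrt6)\approx0.085\sqrt{\lambda_M}$. By the first problem of Section~\ref{sec:toy}, no rate above $\sqrt{\lambda_M}$ is possible for the harmonic potential.

For general $\gamma$ and $\kappa$, in the Fokker-Planck case, \eqref{eq:cubic} allows every
\[
\lambda<\min\Big\{\frac\gamma2,\ \frac{\gamma\,\lambda_M}{\gamma^2+\frac43(\lambda_M+\kappa)}\Big\}\,.
\]
The rate of \cite[Corollary 2]{FLL} is below $\gamma\lambda_M/(\gamma^2+6\lambda_M+2\kappa)$, so we improve on it for all parameters.

\subsection{Rough potentials on the line}

We now let $d=1$ and make an assumption which involves no derivative of $V$.

\par\medskip\noindent{\bf Assumption (G)} (growth): \emph{There are $\alpha,b>0$ such that $V(y)-V(x)\ge\alpha|y-x|-b$ whenever $x$ lies between $0$ and $y$.}

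\begin{theorem}\label{thm:line}
Let $d=1$, $\gamma>0$, and let $\L$ be the Fokker-Planck operator. If {\bf (G)} holds, then \eqref{eq:base} is hypocoercive.

Suppose instead that $V-V_0$ is bounded, for some $V_0$ which is nonincreasing on $\R^-$ and nondecreasing on $\R^+$. Then hypocoercivity, the Poincar\'e inequality \eqref{eq:poincare} and {\bf (G)} are equivalent.
\end{theorem}

\begin{proof}
The forms $\Q_0$ for different frictions are comparable, so we take $\gamma=1$. We may assume $V(0)=0$, and we use $F=e^{-E}$, since \eqref{eq:static} is insensitive to the normalization. Let $h\in C_c^\infty(\R^2)$ be even in $v$, and put $u=\Pi h$ and $\psi=\partial_v\J_0\T h$. Then
\[
F\,\T h=-\partial_v(F\psi)\,,\qquad\Q_0[h]=\iint q\,F\,dx\,dv\,,\qquad q:=|\partial_vh|^2+\psi^2\,.
\]

\emph{Step 1: averages over energy layers.} For $n\ge0$ let $x_n$ be the first point of $\R^+$ where $V=n$, and let $I_n=[x_n,x_{n+1}]$. These intervals cover $\R^+$. We have $V\le n+1$ on $[0,x_{n+1}]$. By {\bf (G)}, $|I_n|\le(1+b)/\alpha$ and $V\ge n-b$ on $I_n$. Below, $C$ depends only on $\alpha$, $b$ and $x_1$.

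Fix $\chi\in C_c^\infty(2,3)$ with $\chi\ge0$ and $\int\chi=1$. For $x\in[0,x_{n+1}]$ define
\begin{gather*}
c_n(x)=\int_0^\infty h(x,v)\,\chi(E-n)\,v\,dv\,,\qquad\omega_n(x)=\sqrt{n+2-V(x)}\ge1\,,\\
S_n(x)=\{v>0:n+2\le E\le n+4\}\,,\qquad q_n(x)=\int_{S_n(x)}q\,F\,dv\,.
\end{gather*}
The numbers $D_n=\int_0^{x_{n+1}}q_n\,dx$ satisfy $\sum_nD_n\le2\,\Q_0[h]$. On $S_n(x)$ we have $\omega_n\le v\le\sqrt6\,\omega_n$, and $|S_n(x)|\le2/\omega_n$ because $dE=v\,dv$.

In the variables $(x,E)$, $\T$ becomes $v\,\partial_x$ and $c_n=\int h\,\chi(E-n)\,dE$. Hence, for almost every $x$,
\[
c_n'(x)=\int_0^\infty\T h\;\chi(E-n)\,dv=\int_0^\infty\psi\,v\,(\chi+\chi')(E-n)\,dv\,.
\]
Moreover, $\delta_n:=c_{n+1}-c_n$ satisfies $|\delta_n|\le\int_{S_n}|\partial_vh|\,dv$. The Cauchy-Schwarz inequality gives, on $[0,x_{n+1}]$,
\begin{equation}\label{eq:layers}
|c_n'|^2\le C\,e^n\,\omega_n\,q_n\,,\qquad|\delta_n|^2\le C\,e^n\,q_n/\omega_n\,.
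\end{equation}

\emph{Step 2: chaining.} On $[0,x_{n+1}]$ we have $\omega_{n+1}\le\sqrt2\,\omega_n$ and $\int\omega_n\ge x_1$. With all integrals taken over this interval, \eqref{eq:layers} yields
\begin{align*}
\sup\delta_n^2&\le\frac{\int\delta_n^2\,\omega_n}{\int\omega_n}+2\int|\delta_n\delta_n'|\\
&\le\Big(1+\frac1{x_1}\Big)\int\Big(\delta_n^2\,\omega_n+\frac{|\delta_n'|^2}{\omega_n}\Big)\le C\,e^n(D_n+D_{n+1})\,.
\end{align*}
Set $a_n=c_n(x_n)$. Since $|I_n|\le C$ and $\omega_n\le C$ on $I_n$, \eqref{eq:layers} also gives
\begin{equation}\label{eq:osc}
\sup_{I_n}|c_n-a_n|^2\le C\,e^nD_n\,.
\end{equation}
Now $a_{n+1}-a_n=\delta_n(x_{n+1})+c_n(x_{n+1})-a_n$. Thus $e^{-n}|a_{n+1}-a_n|^2\le C(D_n+D_{n+1})$, and Lemma~\ref{lem:hardy} implies
\begin{equation}\label{eq:chain}
\sum_ne^{-n}|a_n-a_0|^2\le C\,\Q_0[h]\,.
\end{equation}

\emph{Step 3: return to the density.} For $x\in I_n$ we have $v\le C$ on $S_n(x)$, so
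\[
|c_n-u|^2=\Big|\int_0^\infty(h-u)\,\chi(E-n)\,v\,dv\Big|^2\le C\int_\R|h-u|^2\,\M\,dv\,.
\]
Also $e^{-V}\le Ce^{-n}$ on $I_n$, and $\|h-u\|^2\le\Q_0[h]$ by {\bf (H1)}. Summing over $n$, with \eqref{eq:osc} and \eqref{eq:chain}, we find
\[
\int_0^\infty|u-a_0|^2\,e^{-V}dx\le C\,\Q_0[h]\,.
\]
The change of variables $(x,v)\mapsto(-x,-v)$ gives an estimate of the same form on $\R^-$. The number $a_0$ is the same, because $h$ is even in $v$. This proves \eqref{eq:static}, and the first assertion.

\emph{Step 4: the equivalence.} Hypocoercivity implies \eqref{eq:poincare} by \eqref{eq:necessary}. Assume \eqref{eq:poincare}, and suppose that $V_0(x+\ell)\le V_0(x)+1$ for some $x\ge0$ and $\ell>0$. On $[x,x+\ell]$ the oscillation of $V$ is then at most $1+2\|V-V_0\|_\infty$. Testing \eqref{eq:poincare} with a bump function rescaled to this interval shows that $\ell<\ell_0$, for some $\ell_0$ independent of $x$. Hence $V_0(x+\ell_0)\ge V_0(x)+1$ for all $x\ge0$. The same argument applies on $\R^-$, and {\bf (G)} follows.
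\end{proof}

\subsection{The role of the regularity assumption}

Assumption {\bf (H4)} is not necessary, but it cannot simply be deleted from the theorem of \cite{DMS}.

\begin{proposition}\label{prop:examples}
Let $d=1$.
\begin{enumerate}
\item[(i)] For $V(x)=x^2+\sin(x^4)$, the Fokker-Planck equation is hypocoercive and {\bf (H4)} fails.
\item[(ii)] There is a smooth potential $V\ge x^2$ which satisfies \eqref{eq:poincare}, and for which $\|e^{-t\K}\|=1$ for all $t\ge0$ and $\gamma>0$, with either collision operator.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le\eta(0)=1$.

(i) Assumption {\bf (G)} holds, so Theorem~\ref{thm:line} gives hypocoercivity and \eqref{eq:poincare}. Let $\phi_n$ have zero mean and satisfy $\phi_n'=e^{\sin(x^4)+x^2/2}\,\eta(x-n)$. Then $\|\phi_n\|\le C\|\phi_n'\|=O(1)$, and
\[
\Delta_V\phi_n=e^{\sin(x^4)+x^2/2}\big(\eta'(x-n)-x\,\eta(x-n)\big)
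\]
has norm $O(n)$. On the other hand $\phi_n''=\Delta_V\phi_n+V'\phi_n'$ has norm at least $c\,n^3$ for large $n$. Since $\A^*(\phi_n-\Delta_V\phi_n)=\T\phi_n$, {\bf (H4)} would imply by duality
\[
\sqrt2\,\|\phi_n''\|=\|(1-\Pi)\T^2\phi_n\|\le C_M\|\phi_n-\Delta_V\phi_n\|\,,
\]
which is false for large $n$.

(ii) We add thin barriers to the harmonic potential:
\[
V(x)=x^2+\sum_{n\ge1}n^2\,\eta\big(e^{3n^2}(x-n)\big)\,.
\]
For $x\ge0$ we have $\int_0^xe^V\le C+\int_0^xe^{y^2}dy$. Hence $\sup_{x\ge0}\int_x^\infty e^{-V}\int_0^xe^V$ is finite, and similarly on $\R^-$. By Muckenhoupt's criterion \cite{Muckenhoupt}, this implies \eqref{eq:poincare}.

Let $\zeta$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $h_n=\mathbf 1_{x>n}\,\zeta(E-2n^2)$. Since $V(n)=2n^2$, $h_n$ vanishes near the line $x=n$. It is therefore smooth, compactly supported, even in $v$, and $\T h_n=0$. Both $\partial_vh_n$ and $h_n-\mathbf 1_{x>n}$ vanish where $E<2n^2-2$. So, for either operator,
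\[
\Q_0[h_n]\le C\int_{E\ge2n^2-2}(1+v^2)\,d\nu\le C\,e^{-3n^2/2}\,.
\]
For large $n$, $h_n=1$ on $[n+\frac14,n+\frac34]\times[-1,1]$, whence $\Var_\nu(h_n)\ge c\,e^{-(n+1)^2}$. Thus $\Lambda=0$, and Corollary~\ref{cor:rate} concludes the proof.
\end{proof}

The potential in (i) has a sequence of critical points at which $V''\to-\infty$. It therefore violates the Hessian conditions of \cite{DMS,Villani,CHSG,CGP,CLW,FLL}.

\section{Linearized BGK operators of fast diffusion type}

The last model of \cite{DMS} is the linearization of a nonlinear BGK equation whose macroscopic limit is the fast diffusion equation with exponent $m<1$. It is given by $\L=\Pi-1$ and
\[
F=c\,\big(\tfrac12|v|^2+V(x)\big)^{-d/2-k}\,,\qquad V(x)=(1+|x|^2)^\beta\,,\qquad k=\frac{2-m}{1-m}>1\,.
\]
Here $\rho_F$ and $m_F$ are constant multiples of $V^{-k}$ and $V^{1-k}$, and $F$ is integrable exactly when $2\beta k>d$. In \cite[Theorem 14]{DMS} hypocoercivity is proved for $d\ge3$, $m\ne(d-4)/(d-2)$ and $1\le\beta<\beta_0$, where $\beta_0(m,d)>1$ comes from a perturbation argument around $\beta=1$. The criterion gives the full answer.

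\begin{theorem}\label{thm:FD}
Let $d\ge1$, $m<1$ and $2\beta k>d$. The model above is hypocoercive if and only if $\beta\ge1$.
\end{theorem}

\begin{proof}
Let $\beta<1$, and take $\phi_r=\phi(\cdot/r)$ with $r\ge1$ and a nonzero $\phi\in C_c^\infty(\{1<|x|<2\})$. Then
\[
\int|\nabla\phi_r|^2\,m_F\,dx\le C\,r^{2\beta-2}\int\phi_r^2\,\rho_F\,dx\le C\,r^{2\beta-2}\Var_\nu(\phi_r)\,.
\]
Letting $r\to\infty$ in \eqref{eq:necessary} shows that $\Lambda=0$.

Now let $\beta\ge1$, and assume first that $d\ge2$. For $h\in C_c^\infty$ even in $v$ and $u=\Pi h$, we have $\Q_0[h]=\|h-u\|^2+\|\T h\|^2$. Let $\Omega_0=\{|x|<2\}$ and $\Omega_n=\{2^{n-1}<|x|<2^{n+1}\}$ for $n\ge1$. The numbers
\[
D_n=\iint_{\Omega_n\times\R^d}\big(|h-u|^2+|\T h|^2\big)\,d\nu
\]
satisfy $\sum_nD_n\le2\,\Q_0[h]$.

With $r=2^n$, put $x=ry$ and $v=r^\beta w$. Then $y$ ranges over a fixed ball or a fixed annulus, and
\[
\T=r^{\beta-1}\,\T_{U_r}\,,\qquad U_r(y)=(r^{-2}+|y|^2)^\beta\,,
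\]
where $\nabla U_r$ is bounded uniformly in $n$. Let $p=2^{d-2\beta k}<1$. Up to factors bounded above and below independently of $n$, the measure $\rho_F\,dx$ equals $p^n\,dy$ on $\Omega_n$, and $d\nu$ equals $p^n\,dy\,dw$ on $\Omega_n\times\{|w|<1\}$. Let $a_n$ be the Lebesgue average of $u$ on $\Omega_n$. Since $r^{1-\beta}\le1$, Lemma~\ref{lem:local} gives
\[
\int_{\Omega_n}|u-a_n|^2\,\rho_F\,dx\le C\,D_n\,.
\]
The sets $\Omega_n$ and $\Omega_n\cap\Omega_{n+1}$ both have $\rho_F$-mass comparable to $p^n$. Integrating over the intersection, we get $p^n|a_{n+1}-a_n|^2\le C(D_n+D_{n+1})$. By Lemma~\ref{lem:hardy},
\[
\int_{\R^d}|u-a_0|^2\,\rho_F\,dx\le C\sum_n\big(D_n+p^n|a_n-a_0|^2\big)\le C\,\Q_0[h]\,.
\]
Together with $\|h-u\|^2\le\Q_0[h]$, this is \eqref{eq:static}.

If $d=1$, each $\Omega_n$ with $n\ge1$ has two components. We apply the same argument to the two resulting chains of intervals, both of which start from $\Omega_0$.
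\end{proof}

\end{document}
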